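# An exponential comparison and the worst-case mean wait in a single-server queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest mean waiting time in a GI/GI/1 queue whose interarrival and service times have given means and variances. A sign-change argument compares the waiting time with an exponential variable in the convex order. This yields an explicit bound that is strictly better than Daley's 1977 bound whenever the interarrival time is not constant. It also determines the supremum to within half a mean interarrival time, uniformly in all parameters. The closed-form bound conjectured by Daley, Kreinin and Trengove is proved up to an additive $1/9$ of the mean interarrival time, and with no additive term for infinitely divisible laws. For service times that are new worse than used, the supremum is found exactly. Finally, we disprove the long-standing conjecture that the general supremum is given by a particular pair of two-point laws.

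## 1. Introduction and main result

A non-negative random variable $R$ is *new worse than used* (NWU) if
$$
P(R>x+y)\ge P(R>x)\,P(R>y),\qquad x,y\ge0 .
$$
Exponential laws give equality. Every log-convex density $f$ on $(0,\infty)$ is NWU. In the relative log-concavity ordering of Whitt [13] and Yu [15], such densities are those with $e\le_{\mathrm{lc}}f$ for an exponential density $e$.

Yu [15] obtains sharp entropy inequalities from the fact that $\le_{\mathrm{lc}}$ and equality of means imply the convex order. This fact rests on a count of sign changes that goes back to Karlin and Novikoff [8]. We take the same idea to queueing theory. The waiting time need not have a log-convex density, but it is NWU, and that turns out to be enough.

Let $U_i$ and $V_i$ be independent copies of an interarrival time $U\ge0$ and a service time $V\ge0$, with
$$
EU=1,\qquad EV=\rho\in(0,1),\qquad \operatorname{Var}U=\sigma_U^2,\qquad \operatorname{Var}V=\sigma_V^2 .
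$$
Write $\mu=1-\rho$ and $b=EU^2=1+\sigma_U^2$. The stationary waiting time is distributed as
$$
W=\sup_{n\ge0}S_n,\qquad S_n=\sum_{i=1}^n(V_i-U_i).
$$
Put $w(U,V)=EW$, and let $M$ be the supremum of $w(U,V)$ for given $\rho,\sigma_U,\sigma_V$.

The problem of finding $M$ starts with Kingman's bound $w\le(\sigma_U^2+\sigma_V^2)/(2\mu)$ [9]. The best general closed-form bound known to us is that of Daley [6],
$$
w(U,V)\le\frac{\rho(2-\rho)\sigma_U^2+\sigma_V^2}{2\mu}. \tag{1.1}
$$
See Daley, Kreinin and Trengove [7] for a survey, and [2, 14] for later work.

Two conjectures have guided the subject; both stem from [7] and are studied by Chen and Whitt [4, 5]. Let $U_0$ equal $b$ with probability $1/b$, and $0$ otherwise. The *two-point conjecture* says that $M$ is approached with $U=U_0$ and a two-point service time whose upper atom tends to infinity. Equivalently (see Lemma 1),
$$
M=w(U_0,\rho)+\frac{\sigma_V^2}{2\mu}. \tag{1.2}
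$$

For $r\in(0,1)$, let $\delta(r)$ be the root in $(0,1)$ of $\delta=e^{-(1-\delta)/r}$, and put $A(r)=r/(1-\delta(r))$. Thus $\theta=1/A(r)$ is the positive solution of $1-e^{-\theta}=r\theta$. Set $\delta(0)=A(0)=0$. The second conjecture is
$$
w(U,V)\le B:=A(\rho)\,\sigma_U^2+\frac{\sigma_V^2}{2\mu}. \tag{1.3}
$$

Our main result involves the constants
$$
\varepsilon(\rho)=\mu A(\rho)-\frac\rho2,\qquad \eta(\rho)=\frac{\rho(2-\rho)}{2\mu}-A(\rho).
$$
We shall see that $0\le\varepsilon(\rho)\le1/9$ and $\eta(\rho)>0$. In this notation Daley's bound is $B+\eta(\rho)\sigma_U^2$.

**Theorem 1.** *Let $r=\rho\sigma_U^2/(b-\rho)$. Every GI/GI/1 queue as above satisfies*
$$
w(U,V)\le\frac{\rho\,\sigma_U^2}{1-\delta(r)}+\frac1{2\mu}\left(\frac{\rho^2\sigma_U^2}{b}+\sigma_V^2\right)\le B+\varepsilon(\rho). \tag{1.4}
$$
*The middle expression is strictly smaller than the right side of (1.1) whenever $\sigma_U>0$. If $V$ is NWU, then*
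$$
w(U,V)\le B-\eta(\rho). \tag{1.5}
$$

The two-point conjecture, on the other hand, fails on a dense set of parameters.

**Theorem 2.** *If $\sigma_U,\sigma_V>0$ and $b/\rho$ is rational, then*
$$
M>w(U_0,\rho)+\frac{\sigma_V^2}{2\mu}.
$$

We do not obtain an exact formula for $M$, and for general laws we prove (1.3) only up to the term $\varepsilon(\rho)$. Section 2 shows how close Theorem 1 is to being sharp. Its proof is given in Section 3, and Theorem 2 is proved in Section 4.

## 2. Some implications of Theorem 1

Take $W$ independent of $(U,V)$, and let $Y=(U-V-W)^+$ be the idle time before an arrival. We use the classical identities ([9, 11]; see [1], Chapter X)
$$
EY=\mu,\qquad 2\mu\,w(U,V)=\sigma_U^2+\sigma_V^2+\mu^2-EY^2 . \tag{2.1}
$$
They hold whenever $U$ and $V$ have finite variances.

### 2.1. The supremum to within half an interarrival time

We first record the effect of rare, very long services. The decomposition is due to Daley, Kreinin and Trengove [7], and we include a short proof.

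**Lemma 1.** *Let $V'\ge0$ have mean $\rho$ and variance at most $\sigma_V^2$, and put $h=(\sigma_V^2+\rho^2)/E(V'^2)-1$. For $k>h$, let $\zeta_k$ be independent of $V'$, equal to $1-\sqrt{h/k}$ with probability $k/(k+1)$ and to $1+\sqrt{hk}$ otherwise. Then $\zeta_kV'$ has mean $\rho$ and variance $\sigma_V^2$, and*
$$
\lim_{k\to\infty}w(U,\zeta_kV')=w(U,V')+\frac{\sigma_V^2-\operatorname{Var}V'}{2\mu}.
$$

*Proof.* The moments follow from $E\zeta_k=1$ and $\operatorname{Var}\zeta_k=h$. Build all the walks from the same $U_i$ and $V_i'$. Since $\zeta_k\to1$ in probability, each partial sum converges in probability.

By the Hájek–Rényi inequality, the probability that any one of these walks is positive after time $N$ is at most $2(\sigma_U^2+\sigma_V^2)/(\mu^2N)$. Hence the waiting times converge in probability, and so do the idle times. The idle times are bounded by $U$, so their second moments converge. Now apply (2.1). ∎

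**Theorem 3.** *For all $\rho,\sigma_U,\sigma_V$,*
$$
B-\frac\rho2\le M\le B+\varepsilon(\rho).
$$
*This interval has length $\mu A(\rho)<1/2$.*

*Proof.* The upper bound is (1.4), and the bound on the length follows from Lemma 3 below. For the lower bound we may assume $\sigma_U>0$. By Lemma 1, it suffices to find $U$ with
$$
w(U,\rho)\ge A(\rho)\sigma_U^2-\rho/2. \tag{2.2}
$$

Let $U$ be $\sigma_U^2$ times a Poisson variable with mean $\sigma_U^{-2}$. With $\Phi=1/(A(\rho)\sigma_U^2)$, the definition of $A$ gives $Ee^{\Phi(\rho-U)}=1$.

Let $\nu$ be the defective law of the first strictly ascending ladder height of $S_n$. It is carried by $(0,\rho]$. The martingale $e^{\Phi S_n}$, stopped at the first ladder epoch, is bounded, and $S_n\to-\infty$. Therefore $\int e^{\Phi x}\,\nu(dx)=1$. Since $W$ is a geometric sum of ladder heights,
$$
EW=\frac{\int x\,\nu(dx)}{1-\nu((0,\rho])}
=\frac{\int x\,\nu(dx)}{\int(e^{\Phi x}-1)\,\nu(dx)}
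\ge\frac{\rho}{e^{\Phi\rho}-1}\ge\frac1\Phi-\frac\rho2 .
$$
This is (2.2). ∎

Thus $A(\rho)$ is the exact rate at which $M$ grows with $\sigma_U^2$. The error in (1.1) is unbounded in $\sigma_U^2$, whereas the error in (1.4) is always less than $1/2$.

As an illustration, take $\rho=1/2$ and $\sigma_U^2=4$. The table gives rounded values, omitting the common term $\sigma_V^2/(2\mu)$.

| Kingman | Daley (1.1) | Middle of (1.4) | Conjecture (1.3) | Lower bound $w(U_0,\rho)$ |
|---|---|---|---|---|
| 4 | 3 | 2.544 | 2.510 | 2.470 |

The last entry is $\rho/(z-1)$, where $z>1$ solves $0.8z+0.2z^{-9}=1$.

### 2.2. Infinitely divisible interarrival and service times

For constant, gamma, lognormal, Pareto and many other common laws, the additive term disappears.

**Theorem 4.** *If each of $U$ and $V$ is a sum of $k$ i.i.d. non-negative variables, then $w(U,V)\le B+\varepsilon(\rho)/k$. In particular, (1.3) holds when $U$ and $V$ are infinitely divisible. In that class the coefficient $A(\rho)$ cannot be reduced.*

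*Proof.* Let $U'$ and $V'$ denote the summands. The original walk is the walk with steps $V'-U'$ observed at multiples of $k$, so its supremum is no larger. The variables $kU'$ and $kV'$ have means $1$ and $\rho$, and variances $k\sigma_U^2$ and $k\sigma_V^2$. By (1.4),
$$
k\,w(U,V)\le w(kU',kV')\le kB+\varepsilon(\rho).
$$
For the last claim, note that the laws used for (2.2) are infinitely divisible, and let $\sigma_U\to\infty$. ∎

### 2.3. The exact supremum for NWU service times

For exponential service, $U_0$ is known to be the worst interarrival time (Whitt [12]). Chen and Whitt [5] give related results under complete monotonicity assumptions. Inequality (1.5) solves the joint extremal problem over all NWU service times.

**Theorem 5.** *Let $\sigma_V\ge\rho$. Over all $U$ and all NWU $V$ with the given moments, the supremum of $w(U,V)$ equals $B-\eta(\rho)$. The same holds if $V$ is required to have a log-convex density.*

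*Proof.* The upper bound is (1.5). For the converse, let $U=U_0$ and let $V'$ be exponential with mean $\rho$. The sojourn time $R=W+V'$ of a GI/M/1 queue is exponential ([1], Chapter X). Write $\theta/b$ for its rate. Since $Y=(U_0-R)^+$, direct integration gives
$$
EY=1-\frac{1-e^{-\theta}}{\theta},\qquad EY^2=b\left(1-\frac{2EY}{\theta}\right).
$$
The condition $EY=\mu$ forces $\theta=1/A(\rho)$. By (2.1),
$$
w(U_0,V')=A(\rho)\sigma_U^2+\frac{\rho^2}{2\mu}-\eta(\rho).
$$
Each $\zeta_kV'$ in Lemma 1 is a mixture of two exponentials, and so has a log-convex density. Letting $k\to\infty$ gives $B-\eta(\rho)$. ∎

## 3. Proof of Theorem 1

By (2.1), we need a lower bound on $EY^2$ given $EY$. The central step is the following lemma. It plays the part of the convex-order theorem in [15], with the NWU property in place of relative log-concavity and with the means matched after truncation. Below, $T_\theta$ denotes an exponential variable with rate $\theta$.

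**Lemma 2.** *Let $R$ be NWU and not almost surely zero, and let $z>0$. There is a $\theta>0$ with $E\min(R,z)=E\min(T_\theta,z)$, and for this $\theta$,*
$$
E(x-R)^+\ge E(x-T_\theta)^+,\qquad 0\le x\le z. \tag{3.1}
$$
*That is, $\min(T_\theta,z)$ precedes $\min(R,z)$ in the convex order.*

*Proof.* Write $\bar F(x)=P(R>x)$. The NWU property gives $0<\bar F(x)<1$ for every $x>0$. Hence $0<E\min(R,z)<z$, and $\theta$ exists.

The function $\Lambda=-\log\bar F$ is non-decreasing and subadditive. Put $I(x)=\int_0^x\Lambda(u)\,du$. Integrating $\Lambda(x)\le\Lambda(u)+\Lambda(x-u)$ over $u\in(0,x)$ gives $x\Lambda(x)\le2I(x)$. It follows that $I(x)/x^2$ is non-increasing, and that
$$
I(y)\ge\frac{y^2}{x^2}\,I(x)\ge\frac{y^2\Lambda(x)}{2x},\qquad 0<y\le x. \tag{3.2}
$$

Now consider the sign of
$$
d(x)=\int_0^x\bigl(\bar F(u)-e^{-\theta u}\bigr)\,du=E(x-T_\theta)^+-E(x-R)^+ .
$$
Suppose that $\bar F(x)\le e^{-\theta x}$ at some $x>0$. Then (3.2) shows that
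$$
\int_0^y(\Lambda(u)-\theta u)\,du\ge0\qquad\text{for all }y\le x .
$$
By convexity of the exponential function, $\bar F(u)-e^{-\theta u}\le-\bar F(u)(\Lambda(u)-\theta u)$. Therefore
$$
d(x)\le-\int_0^x\bar F(u)\,(\Lambda(u)-\theta u)\,du
=-E\int_0^{\min(R,x)}(\Lambda(u)-\theta u)\,du\le0 .
$$

In other words, the integrand defining $d$ is positive wherever $d$ is positive. Once $d$ becomes positive it keeps increasing, so it changes sign at most once, from $-$ to $+$. Since $d(z)=0$, we have $d\le0$ on $[0,z]$. ∎

We next describe the exponential benchmark. Let
$$
m(\theta)=E(1-T_\theta)^+=1-\frac{1-e^{-\theta}}{\theta},
$$
which increases from $0$ to $1$ as $\theta$ runs over $(0,\infty)$. Define $\kappa$ on $[0,1]$ by $\kappa(0)=0$, $\kappa(1)=1$ and
$$
\kappa(m(\theta))=E\bigl[\{(1-T_\theta)^+\}^2\bigr]=1-\frac{2m(\theta)}{\theta}.
$$

**Lemma 3.** *The function $\kappa$ is continuous, increasing and convex. For $0<m<1$ it satisfies $2m/3\le\kappa(m)\le m$ and $\kappa(m)>m^2$. Moreover,*
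$$
\kappa(1-r)=1-2(1-r)A(r),\qquad 0\le r<1. \tag{3.3}
$$
*Consequently, $\eta(\rho)>0$, $\ 0\le\varepsilon(\rho)\le1/9$ and $\mu A(\rho)<1/2$.*

*Proof.* We have
$$
m(\theta)=\int_0^1(1-e^{-\theta x})\,dx,\qquad
\kappa(m(\theta))=2\int_0^1(1-x)(1-e^{-\theta x})\,dx .
$$
Thus $\kappa$ is continuous on $[0,1]$, and
$$
\kappa'(m(\theta))=2-2\,\frac{\int_0^1x^2e^{-\theta x}\,dx}{\int_0^1xe^{-\theta x}\,dx}.
$$
The ratio is the mean of a law on $[0,1]$ tilted by $e^{-\theta x}$. It decreases in $\theta$, starting from $2/3$. This gives monotonicity, convexity and $2m/3\le\kappa(m)\le m$. The inequality $\kappa(m)>m^2$ is Jensen's. Identity (3.3) holds because $m(1/A(r))=1-r$ for $0<r<1$.

By (3.3),
$$
\eta(\rho)=\frac{\kappa(\mu)-\mu^2}{2\mu},\qquad
\varepsilon(\rho)=\frac{\mu-\kappa(\mu)}2,\qquad
\mu A(\rho)=\frac{1-\kappa(\mu)}{2}.
$$
The remaining claims follow, since $\varepsilon(\rho)\le\min\{\mu/6,\ \mu(1-\mu)/2\}\le1/9$. ∎

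Theorem 1 is a consequence of the next result. Its first inequality is Daley's [6] and underlies (1.1). The second is the improvement supplied by Lemma 2.

**Theorem 6.** *Let $Z,R\ge0$ be independent, with $0<EZ^2<\infty$, and put $m=E(Z-R)^+/EZ$. Then*
$$
E\bigl[\{(Z-R)^+\}^2\bigr]\ge m^2\,EZ^2 . \tag{3.4}
$$
*If $R$ is NWU, then*
$$
E\bigl[\{(Z-R)^+\}^2\bigr]\ge\kappa(m)\,EZ^2 . \tag{3.5}
$$

*Proof.* For $z>0$, put $g(z)=E(1-R/z)^+$, a non-decreasing function of $z$. Let $\varphi(x)=x^2$ in the first case and $\varphi=\kappa$ in the second. We claim that
$$
E\bigl[\{(z-R)^+\}^2\bigr]\ge z^2\varphi(g(z)). \tag{3.6}
$$
In the first case this is Jensen's inequality. In the second it is trivial when $R=0$ almost surely. Otherwise, the left side equals $2\int_0^zE(x-R)^+\,dx$. Lemma 2 bounds this below by the same expression for $T_\theta$, which is $z^2\kappa(g(z))$ by scaling.

Since $\varphi$ is convex, (3.6) and Jensen's inequality under the $Z^2$-biased law give
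$$
E\bigl[\{(Z-R)^+\}^2\bigr]\ge EZ^2\cdot\varphi\!\left(\frac{E[Z^2g(Z)]}{EZ^2}\right).
$$
Under the $Z$-biased law, $Z$ and $g(Z)$ have non-negative covariance. Hence
$$
\frac{E[Z^2g(Z)]}{EZ^2}\ge\frac{E[Zg(Z)]}{EZ}=m .
$$
The result follows because $\varphi$ is increasing. ∎

We also need the fact that
$$
\kappa(m)/m^2\ \text{ is non-increasing on }(0,1]. \tag{3.7}
$$
For $\theta'<\theta$, the variable $T_{\theta'}$ is distributed as $T_\theta+D$. Here $D$ is independent of $T_\theta$; it equals $0$ with probability $\theta'/\theta$ and is otherwise exponential with rate $\theta'$. Applying (3.4) with $Z=(1-T_\theta)^+$ and $R=D$ proves (3.7).

*Proof of Theorem 1.* The waiting time is NWU, as is well known [3, 10]. Indeed, when the walk first exceeds $x$, it goes on to rise by an independent copy of $W$.

Put $Z=(U-V)^+$, $t=EZ$ and $s=EZ^2$. Then $\mu\le t\le1$ and $Y=(Z-W)^+$. By (3.5) and $EY=\mu$,
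$$
EY^2\ge s\,\kappa(\mu/t). \tag{3.8}
$$

Let $t_0=(b-\rho)/b$, so that $\mu\le t_0\le1$. We have two lower bounds for $s$. Applying (3.4) to $U$ and $V$ gives $s\ge bt^2$. Also,
$$
b-\rho=E[U(U-V)]\le E[UZ]\le\sqrt{bs},
$$
which gives $s\ge bt_0^2$.

If $t\le t_0$, use the second bound and the monotonicity of $\kappa$. If $t\ge t_0$, use the first bound and (3.7). In either case, (3.8) yields
$$
EY^2\ge bt_0^2\,\kappa(\mu/t_0). \tag{3.9}
$$

Since $1-\mu/t_0=r$, identity (3.3) shows that the right side of (3.9) equals
$$
\frac{(b-\rho)^2}{b}-2\mu(b-\rho)A(r).
$$
We also have
$$
\sigma_U^2+\mu^2-\frac{(b-\rho)^2}{b}=\frac{\rho^2\sigma_U^2}{b},\qquad
(b-\rho)A(r)=\frac{\rho\sigma_U^2}{1-\delta(r)} .
$$
Substituting into (2.1) proves the first inequality in (1.4).

By convexity and $\kappa(0)=0$, we have $\kappa(\mu/t_0)\ge\kappa(\mu)/t_0$. The right side of (3.9) is therefore at least $(\sigma_U^2+\mu)\kappa(\mu)$. Substituting this value for $EY^2$ in (2.1) gives $B+\varepsilon(\rho)$, which proves the second inequality.

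If $\sigma_U>0$, then $\mu/t_0<1$, so the right side of (3.9) is strictly greater than $b\mu^2$. Substituting $b\mu^2$ in (2.1) gives exactly (1.1). This proves the strict improvement.

Finally, suppose that $V$ is NWU. We show that $R=V+W$ is then NWU. With $V_0$ a further independent copy of $V$, write
$$
R=\sup_{n\ge0}(C_n+V_n),\qquad C_n=\sum_{i=1}^n(V_{i-1}-U_i).
$$
Fix $x\ge0$, and let $\tau$ be the first $n$ with $C_n+V_n>x$. On $\{\tau=n\}$ we have $C_n\le x$, because $C_0=0$ and $C_n\le C_{n-1}+V_{n-1}$.

Condition on $\{\tau=n\}$ and on the variables that make up $C_n$. By the NWU property of $V$, the excess $V_n-(x-C_n)$ is stochastically at least $V$. The later steps add an independent copy of $W$. Hence $P(R>x+y)\ge P(R>x)P(R>y)$.

Now $Y=(U-R)^+$, so (3.5) with $Z=U$ gives $EY^2\ge b\,\kappa(\mu)$. Substituting into (2.1) gives (1.5). ∎

## 4. The two-point conjecture

When $b/\rho$ is rational, the walk generated by $U_0$ and constant service can return exactly to zero. A small spread in the service time then increases the mean wait linearly in the size of the spread. The variance that it uses up is only quadratic.

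*Proof of Theorem 2.* Write $b/\rho=n/j$ with integers $1\le j<n$. Let $S_k$ be the walk with $U=U_0$ and $V=\rho$. Since $0<1/b<1$,
$$
\gamma:=\frac{P(S_n=0)}{2n}=\frac1{2n}\binom nj b^{-j}\left(1-\frac1b\right)^{n-j}>0 .
$$

For $0<a\le\min(\rho,\sigma_V)$, let $V'=\rho+a\xi$, where $\xi$ is a symmetric random sign. Spitzer's identity ([1], Chapter VIII) gives
$$
w(U_0,V')=\sum_{k\ge1}\frac1k\,E\bigl(S_k+a(\xi_1+\cdots+\xi_k)\bigr)^+ ,
$$
where the $\xi_i$ are independent copies of $\xi$, independent of the walk.

Conditionally on $S_k$, Jensen's inequality shows that each expectation is at least its value at $a=0$. For $k=n$, on the event $\{S_n=0\}$, the conditional expectation increases by $aE(\xi_1+\cdots+\xi_n)^+\ge a/2$. Thus
$$
w(U_0,V')\ge w(U_0,\rho)+\gamma a .
$$
Since $\operatorname{Var}V'=a^2$, Lemma 1 gives
$$
M\ge w(U_0,\rho)+\frac{\sigma_V^2}{2\mu}+\gamma a-\frac{a^2}{2\mu}.
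$$
The last two terms have a positive sum when $a<2\gamma\mu$. ∎

For example, take $\rho=3/4$ and $\sigma_U^2=1/2$. The walk has steps $\pm3/4$, and $n=2$, $j=1$, $\gamma=1/9$. Choosing $a=1/36$ shows that $M$ exceeds the conjectured value by at least $1/648$ for every $\sigma_V\ge1/36$.

Theorem 2 suggests that an exact expression for $M$ would depend on arithmetic properties of $b/\rho$. It does not contradict the smoother conjecture (1.3). Whether the term $\varepsilon(\rho)$ in (1.4) can be removed for all laws remains open.
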